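\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\mathsf d}
\newcommand{\Prok}{\mathsf{Prok}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Optimal Bounds for Second-Order Hamiltonian Monte Carlo without Third-Order Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mangoubi and Vishnoi showed that unadjusted leapfrog Hamiltonian Monte Carlo (HMC) gets within distance $\eps$ of an exact sample, with high probability, after $\tilde O(\kappa^{2.75}d^{1/4}\eps^{-1/2})$ gradient evaluations. They assumed strong log-concavity, a warm start and a structured bound on the third derivative. We determine the complexity of the same algorithm up to logarithms, from a cold start and with no condition on third derivatives. Their guarantee holds after $\tilde O(\kappa^{1.25}d^{1/4}\eps^{-1/2})$ evaluations, where $d$ may be replaced by the normalized trace of any upper bound on the Hessian. The same bound holds in Wasserstein distance, where it is optimal for this algorithm in high dimension. In the Prokhorov metric the complexity is $\tilde\Theta(\kappa d^{1/4}\eps^{-1/2})$, with no restriction relating $\kappa$, $d$ and $\eps$. The main step is to show that the bias at step size $h$ is $\tilde O(h^2\sqrt d)$ regardless of conditioning. This also covers log-concave targets that are not strongly log-concave.
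\end{abstract}

\section{Introduction}

Hamiltonian Monte Carlo \cite{DKPR} samples from a density $\pi\propto e^{-U}$ on $\R^d$ by repeatedly drawing a Gaussian momentum and following Hamilton's equations. The trajectories are almost always computed with the leapfrog integrator. For Gaussian and smooth product targets, a step size of order $d^{-1/4}$ suffices, which led to the conjecture that HMC needs about $d^{1/4}$ gradient evaluations \cite{Cr}.

Mangoubi and Vishnoi \cite{MV} proved such a bound when $U$ is strongly convex with condition number $\kappa$, and its Hessian is Lipschitz in an infinity-type seminorm. Their bound carries a factor $\kappa^{2.75}$ from a warm start. From a cold start it needs a further tail condition and carries factors up to $\kappa^{4.25}$. This leaves two questions. Does their algorithm need any third-order regularity to reach $d^{1/4}$? What is its true dependence on $\kappa$?

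\paragraph{Our contributions.}
We answer both questions without changing the algorithm. No third-order regularity, warm start or tail condition is needed. The exponent of $\kappa$ is $5/4$ in Wasserstein distance and $1$ in the Prokhorov metric (Theorem~\ref{thm:main}). No other choice of step size and integration time improves these exponents (Theorem~\ref{thm:lower}). Thus, in the Prokhorov metric and up to logarithms, the whole strongly log-concave class is no harder for this algorithm than the Gaussians in it.

The upper bounds come from a bias estimate that does not involve strong convexity (Theorem~\ref{thm:bias}). As a result they extend to all log-concave targets with Lipschitz gradient.

\paragraph{Related work.}
\emph{Hamiltonian Monte Carlo.}
Contraction of idealized HMC was proved in \cite{MS} and made sharp in \cite{CV}. Under Hessian bounds alone, the published guarantees that we know for unadjusted leapfrog HMC scale as $\sqrt d/\eps$; see \cite{GLMM}. A randomized integrator lowers the dimension dependence to $d^{1/3}$ \cite{BM}. Later $d^{1/4}$ bounds for leapfrog methods assume weak interactions \cite{CDMS} or a Hessian that is Lipschitz in Frobenius norm \cite{CGJ,ZAC,Ob}. Among these, \cite{ZAC} treats cold starts, and \cite{Ob} obtains a $\sqrt\kappa$ dependence using persistent momentum and a Metropolis step. Lower bounds based on resonance appear in \cite{CV,LST}.

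\emph{Other samplers.}
Algorithms designed for low query complexity can beat $d^{1/4}$. Smoothed Picard HMC \cite{CCLZ} reaches $d^{1/6}$, and $d^{o(1)}$ queries suffice for $\kappa=2$ and constant accuracy when computation is unrestricted \cite{OAI}. The proximal bouncy particle sampler \cite{BPS} costs $\tilde O(\sqrt\kappa\,d^{1/4})$ from a warm start. We do not improve on these. Our subject is the standard leapfrog algorithm.

\emph{Techniques.}
The closest work in method is \cite{CCLZ}, which builds Gaussian smoothing into the algorithm so that the force varies slowly along trajectories. We use the same effect, but smooth only in the analysis. We also use Markovian projection \cite{Gy}, the inexact-oracle inequality of \cite{DGN}, processing of integrators \cite{LSS}, and gradually shifted couplings as in \cite{AT,AC}.

\paragraph{Organization of the rest of the paper.}
Sections~\ref{sec:alg} to~\ref{sec:results} give the algorithm, the assumption and the results. Section~\ref{sec:overview} outlines the argument. Sections~\ref{sec:prelim} to~\ref{sec:coupled} prove the upper bounds, and Section~\ref{sec:lower} proves the lower bounds.

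\section{Hamilton's equations and the algorithm}\label{sec:alg}

Hamilton's equations $\dot x=p$, $\dot p=-\nabla U(x)$ preserve $\pi\otimes N(0,I)$. The leapfrog integrator alternates \emph{kicks} $p\mapsto p-t\nabla U(x)$ with \emph{flights} $x\mapsto x+tp$. We call $t$ the duration of the kick or flight.

\medskip\noindent
\textbf{Algorithm 1 (unadjusted HMC, as in \cite{MV}).}
Fix a point $X_0$, a step size $h$ and an integration time $T=nh$, with $n\in\mathbb N$. Given $X_i$, set $x_0=X_i$, draw $p_0\sim N(0,I)$, and compute
\[
x_{j+1}=x_j+hp_j-\tfrac{h^2}2\nabla U(x_j),\qquad
p_{j+1}=p_j-\tfrac h2\bigl(\nabla U(x_j)+\nabla U(x_{j+1})\bigr)
\]
for $0\le j<n$. Set $X_{i+1}=x_n$.
\medskip

We write $P$ for the transition kernel. Running $i_{\max}$ iterations costs $n\,i_{\max}$ gradient evaluations. A \emph{cold start} means that $X_0$ minimizes $U$.

Two laws are \emph{$(\eps,\delta)$-close} if they have a coupling with $\mathbb P(|X-Y|>\eps)\le\delta$. Both parameters add when couplings are glued. By Strassen's theorem, the Prokhorov distance $\Prok$ is the least $\eps$ for which the laws are $(\eps,\eps)$-close.

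\section{Regularity conditions}\label{sec:reg}

As in \cite{MV}, we choose the unit of length so that $\nabla U$ is $1$-Lipschitz. We use only the following hypothesis.

\begin{assumption}\label{ass}
The function $e^{-U}$ is integrable, $\nabla U$ is Lipschitz, and $mI\preceq\nabla^2U\preceq A$ almost everywhere, where $m\ge0$ and $A$ is a positive definite matrix of operator norm $1$.
\end{assumption}

The choice $A=I$ is always allowed, and the Hessian may be discontinuous. We put
\[
\kappa=1/m,\qquad \de=\tr A\in[1,d],\qquad R^2=1+\E_\pi|x-X_0|^2 .
\]
When $m>0$ we have $d\le\kappa\de$, and a cold start has $R^2\le1+\kappa d$.

\section{Theoretical results}\label{sec:results}

Throughout, $C$ and $c$ denote positive absolute constants. The notation $\tilde O$ hides a fixed power of $\log(2\kappa Rd/(\eps\delta))$, with $\kappa$ omitted in part (c) below.

\begin{theorem}[Bounds for second-order HMC]\label{thm:main}
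Suppose Assumption~\ref{ass} holds, and let $\eps,\delta\in(0,\frac12]$. In each case below there are $h$ and $i_{\max}$ for which Algorithm 1 with $T=\frac14$ has the stated cost and guarantee.
\begin{enumerate}
\item[(a)] If $m>0$, then at cost $\tilde O(\kappa\,d^{1/4}\eps^{-1/2})$ we have $\Prok(\mathcal L(X_i),\pi)\le\eps$ for all $i\ge i_{\max}$.
\item[(b)] If $m>0$, then at cost $\tilde O(\kappa^{5/4}\de^{1/4}\eps^{-1/2})$ the laws $\mathcal L(X_i)$ and $\pi$ are $(\eps,\delta)$-close, and $W_2(\mathcal L(X_i),\pi)\le\eps$, for all $i\ge i_{\max}$.
\item[(c)] For any $m\ge0$, at cost $\tilde O(R^2d^{1/4}\eps^{-5/2})$ we have $\Prok(\mathcal L(X_{i_{\max}}),\pi)\le\eps$.
\end{enumerate}
\end{theorem}

Part (b) contains the guarantee of the main theorem of \cite{MV}, although with higher powers of the logarithms. The next result shows that (a) and (b) are sharp.

\begin{theorem}[Lower bounds]\label{thm:lower}
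Let $\kappa\ge4$ and $\eps\le c$. Fix any $h,n,i_{\max}$, and run Algorithm 1 from a cold start.
\begin{enumerate}
\item[(a)] Suppose $\Prok(\mathcal L(X_i),\pi)\le\eps$ for all $i\ge i_{\max}$ and all smooth $U$ with $\kappa^{-1}I\preceq\nabla^2U\preceq I$. Then $n\,i_{\max}\ge c\,\kappa\,d^{1/4}\eps^{-1/2}$.
\item[(b)] Suppose the same holds with $W_2$ in place of $\Prok$, and that $\kappa\ge C$ and $d\ge C\kappa^{3/2}$. Then $n\,i_{\max}\ge c\,\kappa^{5/4}d^{1/4}\eps^{-1/2}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows from a bound on how far the algorithm drifts from $\pi$.

\begin{theorem}[Bias]\label{thm:bias}
Suppose Assumption~\ref{ass} holds and $T=\frac14$. Let $\ell$ be an integer with $e^\ell\ge Rd/h^2$ and $h\le c\,\ell^{-7/2}$. Then for $1\le K\le e^\ell$,
\[
\Prok(\pi P^K,\pi)\le C\ell^{10}h^2\sqrt d .
\]
If $m>0$, then $\pi P^K$ and $\pi$ are also $\bigl(C\ell^8h^2\sqrt{(K+\kappa)\de},\,3e^{-\ell}\bigr)$-close.
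\end{theorem}

A short final phase gives total variation bounds.

\begin{corollary}\label{cor:tv}
In cases (a) and (c) of Theorem~\ref{thm:main}, total variation error $\eps$ is attained at the same cost up to logarithms. It suffices to append logarithmically many rounds of Algorithm 1, halving $T$ and $h$ between rounds, and then add a small Gaussian vector.
\end{corollary}

\paragraph{Applications to logistic regression.}
For data vectors $\mathsf X_1,\dots,\mathsf X_N$ and prior $N(0,\Sigma)$, the negative log-posterior satisfies
\[
\Sigma^{-1}\preceq\nabla^2U\preceq\Sigma^{-1}+\tfrac14\textstyle\sum_i\mathsf X_i\mathsf X_i^\top .
\]
After rescaling, Theorem~\ref{thm:main} therefore applies to every data set, with no incoherence condition. For $N=d$ independent uniform unit vectors and $\Sigma=I$, we have $\kappa=O(1)$ with high probability. The cost is then $\tilde O(d^{1/4}\eps^{-1/2})$, compared with $\tilde O(d^{3/8}\eps^{-1/2})$ in \cite{MV}.

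\section{Technical overview}\label{sec:overview}

Under Assumption~\ref{ass}, the force may oscillate on the scale $h$ and resonate with the time grid. The usual pathwise comparison with the exact flow then gives an error $h\sqrt d$ instead of $h^2\sqrt d$. We compare laws after blurring the position at a scale $\sigma$ that exceeds $h$ by a logarithmic factor.

\paragraph{Step 1: Smoothing the chain.}
The law of the algorithm has Fisher information $O(d)$ at all times. Given the blurred position $y$ and the momentum, the true position is therefore within $O(\sigma^2\sqrt d)$ of $N(y,\sigma^2I)$ in $W_2$. So the blurred law follows leapfrog for the smoothed potential $V=U*N(0,\sigma^2I)$, with gradients evaluated at slightly displaced points (Section~\ref{sec:smooth}).

\paragraph{Step 2: Error bounds for the smoothed potential.}
The third derivative of $V$ can still be of order $1/\sigma$. However, along a stationary trajectory the force $\nabla V$ is very close to a polynomial in time over windows of many steps. An explicit correction of size $\tilde O(h^2\sqrt d)$ then makes the exact trajectory satisfy a leapfrog recurrence (Section~\ref{sec:leapfrog}).

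\paragraph{Step 3: Accumulating the errors.}
By convexity, displacing a gradient evaluation by $r$ costs only $O(r^2)$ in squared distance. The remaining error is a martingale increment. The distance after $K$ iterations thus grows like $\sqrt K$. Since $K$ iterations also turn a distance $D$ into a coupling failure probability $\tilde O(D/\sqrt K)$, each dyadic time scale contributes $\tilde O(h^2\sqrt d)$ to the bias (Section~\ref{sec:coupled}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

Write $|z|_A=(z^\top Az)^{1/2}$, and let $\|\cdot\|_q$ be the $L^q$ norm of the length of a random vector. By Markov's inequality, $W_q(\alpha,\beta)\le r$ implies that $\alpha$ and $\beta$ are $(er,e^{-q})$-close.

For $0\preceq\nabla^2f\preceq A$, the divergence $D_f(x,y)=f(x)-f(y)-\nabla f(y)\cdot(x-y)$ satisfies
\begin{equation}\label{eq:breg}
\tfrac12|\nabla f(x)-\nabla f(y)|^2\le D_f(x,y)\le\tfrac12|x-y|_A^2 .
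\end{equation}
In particular $|\nabla^2f\,z|\le|z|_A$. If $X$ has density proportional to $e^{-f}$ and $p\sim N(0,I)$, then
\begin{equation}\label{eq:mom}
\|\nabla f(X)\|_q\le\sqrt{\de+q},\qquad \bigl\||p|_A\bigr\|_q\le\sqrt{\de+q}\qquad(q\ge2).
\end{equation}
Indeed, $\E|\nabla f|^q=\E\operatorname{div}(|\nabla f|^{q-2}\nabla f)\le(\de+q)\E|\nabla f|^{q-2}$. The second bound follows in the same way from the field $|p|_A^{q-2}Ap$.

For the upper bounds we may assume that $U$ is smooth and strongly convex, with bounded derivatives of every order at least two. To see this, replace $U$ by $(1-\lambda)U*N(0,\lambda I)+\frac\lambda2|x|_A^2$ and let $\lambda\downarrow0$. This preserves Assumption~\ref{ass}, and our conclusions pass to weak limits. All densities below are then smooth, lie between two Gaussian functions, and have logarithmic derivatives of polynomial growth. This justifies our integrations by parts. The \emph{score} of a density is its logarithmic gradient.

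We use the superposition principle \cite[Theorem 8.2.1]{AGS}: a weakly continuous curve of probability measures that solves a continuity equation with square-integrable velocity is the curve of marginals of a random integral curve of that velocity.

\subsection{Contraction of parallel trajectories}

Put $\omega_0=\frac12$ and $\omega_l=1$ for $l\ge1$. Say that $(\Delta_i)_{i\le n}$ has \emph{initial velocity $v$ and forces $g_l$} if
\[
\Delta_i=\Delta_0+ihv-h^2\sum_{l<i}(i-l)\,\omega_l\,g_l .
\]
The positions in Algorithm 1 have initial velocity $p_0$ and forces $\nabla U(x_l)$. Let $\alpha_l=h\omega_l(T-lh)$ for $0\le l<n$. Then $\sum\alpha_l=T^2/2$, and $\alpha_l\ge h^2$ for $l\ge1$.

\begin{lemma}\label{lem:energy}
Every such sequence satisfies
\begin{align}
\tfrac12|\Delta_n|^2&\le\tfrac12|\Delta_0|^2+Tv\cdot\Delta_0+T^2|v|^2-\sum_l\alpha_l\bigl(g_l\cdot\Delta_l-T^2|g_l|^2\bigr),\label{eq:en1}\\
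|\Delta_i-\Delta_0|^2&\le2T^2|v|^2+T^2\sum_l\alpha_l|g_l|^2 .\label{eq:en2}
\end{align}
\end{lemma}

\begin{proof}
The piecewise linear interpolation has velocity $\dot\Delta(t)=v-h\sum_{lh<t}\omega_lg_l$. Integrating the distributional second derivative of $\frac12|\Delta(t)|^2$ twice gives
\[
\tfrac12|\Delta_n|^2=\tfrac12|\Delta_0|^2+Tv\cdot\Delta_0+\int_0^T(T-t)|\dot\Delta|^2dt-\sum_l\alpha_l\,g_l\cdot\Delta_l .
\]
Inserting $|\dot\Delta(t)|^2\le2|v|^2+2Th\sum_{lh<t}\omega_l|g_l|^2$ proves \eqref{eq:en1}. For \eqref{eq:en2}, apply Cauchy--Schwarz to $|\Delta_i-\Delta_0|\le T|v|+\sum\alpha_l|g_l|$.
\end{proof}

Part (i) of the next lemma is a discrete form of the contraction in \cite{CV}; compare \cite{BM}.

\begin{lemma}\label{lem:contract}
Consider two copies of Algorithm 1 started at $x$ and $x'$.
\begin{enumerate}
\item[(i)] If $T\le\frac14$ and the copies use the same momenta, each iteration multiplies their distance by at most $e^{-mT^2/12}$. In particular, $P$ preserves $(\eps,\delta)$-closeness.
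\item[(ii)] If $T=\frac14$ and $k\ge4\ell$, their laws after $k$ iterations are $\bigl(e^{-\ell}|x-x'|,\ 3|x-x'|\sqrt{\ell/k}\bigr)$-close.
\end{enumerate}
\end{lemma}

\begin{proof}
For the difference of two trajectories, $g_l\cdot\Delta_l\ge\max(|g_l|^2,m|\Delta_l|^2)$. Put $\Gamma=\sum\alpha_lg_l\cdot\Delta_l$.

(i) Here $v=0$, so \eqref{eq:en1} gives $|\Delta_n|^2\le|\Delta_0|^2-\Gamma$. By \eqref{eq:en2}, $|\Delta_0|^2\le2|\Delta_l|^2+2T^2\Gamma$. Multiplying by $m\alpha_l$ and summing gives $mT^2|\Delta_0|^2/2\le3\Gamma$.

(ii) Let $\theta=2\ell/k\le\frac12$. In each iteration, give the first copy the momentum of the second plus $v=-\theta\Delta_0/T$. By \eqref{eq:en1}, $|\Delta_n|^2\le(1-\theta)|\Delta_0|^2$, so the final distance is at most $e^{-\ell}|x-x'|$. Each shift is determined by the earlier momenta. By the chain rule, the shifted sequence has relative entropy at most
\[
\frac{\theta^2}{2T^2}\sum_{j\ge0}(1-\theta)^j|x-x'|^2=8\theta|x-x'|^2
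\]
with respect to independent standard Gaussians. Pinsker's inequality finishes the proof.
\end{proof}

\subsection{Gaussian smoothing}

Until the end of the proof of Theorem~\ref{thm:bias} we work under its hypotheses, and set
\[
J=30\ell,\qquad w=100J^2h,\qquad\sigma=30J^{3/2}w,\qquad\tau=e^{-10\ell},\qquad S=15\sqrt{\de+10\ell}.
\]
Then $\sigma^2=C\ell^7h^2$. For small $c$ we have $\sigma\le1$ and $w<T$. Define
\[
V=U*N(0,\sigma^2I),\qquad F=\nabla V,\qquad\bar\pi\propto e^{-V}.
\]
The potential $V$ also satisfies Assumption~\ref{ass}. Write $\nu^\sigma=\nu*N(0,\sigma^2I)$.

\begin{lemma}\label{lem:gauss}
\begin{enumerate}
\item[(i)] If $\nu$ has score $s$, then $W_q(\nu,\nu^\sigma)\le\frac12\sigma^2\|s\|_q$.
\item[(ii)] Let $s$ be the $x$-component of the score of a random pair $(x,p)$. Let $y=x+\sigma\xi$, where $\xi$ is an independent standard Gaussian. Put
\[
B=\E[\nabla U(x)\mid y,p],\qquad\rho^2=\sigma^4\,\E\bigl[|s|_A^2\mid y,p\bigr].
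\]
Then for all $z\in\R^d$,
\begin{equation}\label{eq:oracle}
|B-F(y)|\le\rho,\qquad B\cdot(y-z)\ge V(y)-V(z)-\tfrac12\rho^2 .
\end{equation}
The same holds when there is no variable $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The curve $\nu*N(0,tI)$ solves a continuity equation whose velocity is $-\frac12$ times its score. This score is a conditional expectation of $s$. Integrate over $t\le\sigma^2$.

(ii) Condition on $(y,p)$. The density of $x$ relative to $N(y,\sigma^2I)$ has logarithmic gradient $s$. Following \cite{OV}, run the diffusion $dx_t=-\sigma^{-2}(x_t-y)dt+\sqrt2\,dW_t$ from $x$. Its law converges to $N(y,\sigma^2I)$ and solves a continuity equation with velocity $-e^{-t/\sigma^2}\E[s\mid x_t]$. Integrating over $t\ge0$ gives a coupling
\[
x=y+\sigma\xi'+\zeta,\qquad\xi'\sim N(0,I),\qquad\E|\zeta|_A^2\le\rho^2 .
\]
The first bound now follows from \eqref{eq:breg}. For the second, as in \cite{DGN}, subtract the two inequalities
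\begin{align*}
U(y+\sigma\xi')&\le U(x)-\nabla U(x)\cdot\zeta+\tfrac12|\zeta|_A^2,\\
U(z+\sigma\xi')&\ge U(x)+\nabla U(x)\cdot(z-y-\zeta),
\end{align*}
and take expectations.
\end{proof}

\begin{lemma}\label{lem:target}
We have $\Prok(\pi,\bar\pi)\le C\ell\sigma^2\sqrt d$. If $m>0$, then also $W_\ell(\pi,\bar\pi)\le2\sigma^2\sqrt{\kappa(\de+\ell)}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:gauss} with $x\sim\pi$. By \eqref{eq:mom}, both $W_q(\pi,\pi^\sigma)$ and $\|\rho\|_q$ are at most $\sigma^2\sqrt{\de+q}$. Also $B=-\nabla\log\pi^\sigma$.

Let $y_t$ be the stationary Langevin diffusion with drift $-B$. Let $z_t$ have drift $-F$, the same starting point and the same noise, and let $Q_t$ be its semigroup. By \eqref{eq:oracle},
\[
\tfrac d{dt}|y_t-z_t|^2\le-2D_V(y_t,z_t)+\rho(y_t)^2\le-m|y_t-z_t|^2+\rho(y_t)^2 .
\]
Hence
\begin{equation}\label{eq:lang}
W_q(\pi^\sigma Q_t,\pi^\sigma)\le\sigma^2\sqrt{(\de+q)\min(t,\kappa)} .
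\end{equation}
Letting $t\to\infty$ proves the second claim.

For convex $V$, the reverse transport inequality states that $\mathsf{KL}(\alpha Q_t\|\beta Q_t)\le W_2^2(\alpha,\beta)/(4t)$; see \cite{AC}. With Pinsker's inequality and \eqref{eq:lang}, it gives
\[
\TV(\pi^\sigma Q_{2t},\pi^\sigma Q_t)\le C\sigma^2\sqrt d,\qquad
\TV(\pi^\sigma Q_t,\bar\pi)\le W_2(\pi^\sigma,\bar\pi)/\sqrt t .
\]
Since $0\le V-U\le d/2$, we have $\bar\pi\le e^{d/2}\pi$. Borell's inequality $\pi(|x-X_0|>uR)\le Ce^{-cu}$ then yields $W_2(\pi^\sigma,\bar\pi)\le CRd$. Summing over dyadic $t\in[1,e^{10\ell}]$ gives $\TV(\pi^\sigma Q_1,\bar\pi)\le C\ell\sigma^2\sqrt d$. Finally, $W_\ell(\pi,\pi^\sigma Q_1)\le2\sigma^2\sqrt{d+\ell}$ and $e^{-\ell}\le\sigma^2$.
\end{proof}

\section{The smoothed Markov chain}\label{sec:smooth}

In this section Algorithm 1 is started from $\bar\pi$. We regard kicks and flights as continuous motions, and merge consecutive half-kicks within a trajectory.

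\begin{lemma}\label{lem:score}
At every moment of every iteration, the $x$-component $s_x$ of the score of $(x,p)$ satisfies
\[
\bigl\||s_x|_A\bigr\|_q\le C\sqrt{\de+q},\qquad\|s_x\|_q\le C\sqrt{d+q}\qquad(q\ge2).
\]
\end{lemma}

\begin{proof}
The second bound is the first with $A=I$. Kicks and flights preserve volume. Along a trajectory, a kick of duration $t$ therefore adds $t\nabla^2U(x)s_p$ to $s_x$, and a flight adds $-ts_x$ to $s_p$. The kicks, and likewise the flights, have total duration at most $T$.

At the start of an iteration, $s_p=-p_0$ and $s_x$ is the score of the position. Put $a=|s_x|_A$ and $b=|p_0|_A$ at that moment. Let $a^*$ and $b^*$ be the maxima of $|s_x|_A$ and $|s_p|_A$ along the trajectory. Then $a^*\le a+Tb^*$ and $b^*\le b+Ta^*$, so $b^*\le2(b+Ta)$.

At the end of the trajectory, $s_p=-p_0-T\bar s$, where $\bar s$ is the average of $s_x$ over the flights. Since $|s_x-\bar s|_A\le Tb^*$, the final scores satisfy
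\[
|s_x+s_p/T|_A\le b/T+2T(b+Ta).
\]
We have $\E[s_p\mid x]=0$, so the score of the new position is $\E[s_x+s_p/T\mid x]$. Its length $a'$ in $|\cdot|_A$ therefore obeys
\[
\|a'\|_q\le\tfrac18\|a\|_q+5\|b\|_q .
\]
By \eqref{eq:mom} and induction, $\|a\|_q\le6\sqrt{\de+q}$ in every iteration. Finally, $a^*\le2a+b$.
\end{proof}

We now construct a process $(y,p)$ that has, at each moment, the same law as $(x+\sigma\xi,p)$. It starts from $\bar\pi^\sigma$. Flights and momentum refreshments commute with the blurring, so we keep them unchanged.

During a kick, the law of $(x+\sigma\xi,p)$ solves a continuity equation with velocity $(0,-B_t)$. Here $B_t$ and $\rho_t$ are the quantities of Lemma~\ref{lem:gauss}(ii) for the current law of $(x,p)$. The superposition principle gives a random integral curve with these marginals. We let $(y,p)$ follow that curve, conditioned on its starting point. We call the result the \emph{smoothed chain}.

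In one iteration, its positions $y_0,\dots,y_n$ have initial velocity $p_0$ and forces $\bar B_l$, the average of $B_t$ over the kick at $y_l$. Let $\bar\rho_l^{\,2}$ be the corresponding average of $\rho_t^2$. Averaging shows that \eqref{eq:oracle} holds for $(y_l,\bar B_l,\bar\rho_l)$. By Lemma~\ref{lem:score} with $q=10\ell$, there is an absolute constant $C_1\ge1$ such that
\begin{equation}\label{eq:r}
\mathbb P(\bar\rho_l>r)\le e^{-10\ell},\qquad\text{where }r:=C_1\sigma^2S .
\end{equation}

\section{Leapfrog integrator error bounds}\label{sec:leapfrog}

Let $Y_t$ solve $\ddot Y=-F(Y)$ with $(Y_0,\dot Y_0)\sim\bar\pi\otimes N(0,I)$. Write $F_t=F(Y_t)$, and let $F^{(j)}_t$ be its $j$th time derivative.

\begin{lemma}\label{lem:deriv}
We have $\|F^{(J)}_t\|_2\le(10J^{3/2}/\sigma)^J\sqrt d$.
\end{lemma}

\begin{proof}
In this proof, $\|\cdot\|$ is the $L^2(\bar\pi\otimes N(0,I))$ norm of the Hilbert--Schmidt norm. We must bound $\|L^JF\|$, where $L=p\cdot\nabla_y-F\cdot\nabla_p$.

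Let $H_j$ be the $j$th Hermite tensor. For any vector $u$,
\[
\nabla^{j+2}V(y)\cdot u=\sigma^{-j}\,\E\bigl[H_j(\xi)\otimes\nabla^2U(y+\sigma\xi)u\bigr].
\]
Bessel's inequality gives
\begin{equation}\label{eq:bessel}
|\nabla^{j+2}V\cdot u|_{\mathrm{HS}}\le\sqrt{j!}\,\sigma^{-j}|u| .
\end{equation}

Let $G$ be a tensor-valued function that is a polynomial of degree at most $J$ in $p$. Then $\|\nabla_pG\|\le\sqrt J\|G\|$. With $\nabla_p^*=p-\nabla_p$ and $\nabla_y^*=F-\nabla_y$, we have $L=\nabla_p^*\cdot\nabla_y-\nabla_y^*\cdot\nabla_p$. For a vector field $u$, integration by parts gives
\[
\|\nabla_y^*\cdot u\|^2=\E\bigl[u^\top\nabla^2V\,u+\tr((\nabla_yu)^2)\bigr]\le\|u\|^2+\|\nabla_yu\|^2,
\]
and likewise in $p$. Hence $\|LG\|\le3\sqrt J(\|G\|+\|\nabla_yG\|)$. By the Leibniz rule and \eqref{eq:bessel},
\[
\|\nabla_y^jLG\|\le\|L\nabla_y^jG\|+\sqrt J\sum_{i=1}^j\binom ji\sqrt{(i-1)!}\,\sigma^{1-i}\|\nabla_y^{j-i}G\| .
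\]

Put $\Lambda=2J/\sigma\ge2$, and suppose that $\|\nabla_y^jG\|\le a\Lambda^j$ for $j\le k$, where $k\le J$. Since $\binom ji\sqrt{(i-1)!}\le J^i$, we get for $j\le k-1$ that
\[
\|\nabla_y^jLG\|\le\sqrt J\,\bigl(3(1+\Lambda)+1\bigr)a\Lambda^j\le5\sqrt J\Lambda\cdot a\Lambda^j .
\]
By \eqref{eq:mom} and \eqref{eq:bessel}, $G=F$ satisfies the hypothesis with $k=J$ and $a=\sqrt d$; for $j=0$ we use $\E|F|^2=\E\Delta V\le d$. Iterate $J$ times.
\end{proof}

Define the good event $\mathsf G$ by the two conditions
\[
\sup_{|t|\le1}\bigl(|F_t|+|\dot Y_t|_A\bigr)\le S,\qquad w^{J-1}\int_{-1}^1|F_t^{(J)}|\,dt\le\tau .
\]
It is invariant under $\dot Y_0\mapsto-\dot Y_0$, and
\begin{equation}\label{eq:good}
\mathbb P(\mathsf G^c)\le2e^{-10\ell}.
\end{equation}
Indeed, $|\dot F|\le|\dot Y|_A$ and $|\ddot Y|_A\le|F|$, so the supremum is at most $e$ times its value at $t=0$, to which \eqref{eq:mom} applies. By Lemma~\ref{lem:deriv}, the second quantity has mean at most $2\cdot3^{-J}\sqrt d/w\le e^{-20\ell}$.

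Define coefficients $a_j$ by
\[
\frac1{z^2}-\frac1{4\sinh^2(z/2)}=\sum_{j\ge0}a_jz^{2j}=\frac1{12}-\frac{z^2}{240}+\cdots .
\]
They alternate in sign, so $\sum|a_j|=\frac1{4\sin^2(1/2)}-1<1$. The corrected trajectory and its velocity defect are
\[
\tilde Y_t=Y_t+\tfrac{h^2}{12}F_t+c_t,\qquad
c_t=\sum_{1\le j<J/2}a_jh^{2j+2}F_t^{(2j)},\qquad
v=\dot Y_0-\frac{\tilde Y_h-\tilde Y_{-h}}{2h}.
\]
By time reversal, $v$ is an odd function of $\dot Y_0$.

\begin{lemma}\label{lem:corr}
On $\mathsf G$ the following hold.
\begin{enumerate}
\item[(i)] The sequence $(\tilde Y_{ih})_{i\le n}$ has initial velocity $\dot Y_0-v$ and forces $F_{lh}+e_l$, with $|e_l|\le5\tau$.
\item[(ii)] Let $t\in h\mathbb Z$ be an endpoint of an interval $I\subset[-1,1]$ of length $w$. For every $z\in\R^d$,
\[
|z\cdot c_t|\le10^{-3}h^2\Bigl(\max_{t',t''}z\cdot(F_{t''}-F_{t'})+\tau|z|\Bigr),
\]
where $t'$ and $t''$ range over the points of $h\mathbb Z$ in the interior of $I$.
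\item[(iii)] The quantities $|v|$, $|c_{lh}|$ and $|\tilde Y_{lh}-Y_{lh}|$, for $0\le l\le n$, are at most $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the Taylor polynomial of degree $J-1$ of $u\mapsto F_u$ at $t$. On $\mathsf G$, the integral form of the remainder gives
\begin{equation}\label{eq:taylor}
h^j\bigl|F_u^{(j)}-\Pi^{(j)}(u)\bigr|\le\tau\qquad(|u-t|\le w,\ |u|\le1,\ j<J).
\end{equation}

(i) On polynomials, the central second difference with step $h$ is the operator $4\sinh^2(h\partial/2)$. If $Q''=-\Pi$, the definition of the $a_j$ therefore shows that $Q+\sum_{j\ge0}a_jh^{2j+2}\Pi^{(2j)}$ has second difference $-h^2\Pi$. Since $\ddot Y=-F$, \eqref{eq:taylor} yields
\[
|\tilde Y_{t+h}-2\tilde Y_t+\tilde Y_{t-h}+h^2F_t|\le5h^2\tau .
\]
Apply this at $t=lh$ and sum twice.

(ii) Fix an interior grid point $t'$, and let $\phi=z\cdot(\Pi-F_{t'})$. Markov's inequality for polynomials of degree less than $J$ gives
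\[
h\max_I|\phi'|\le\frac{2J^2h}w\max_I|\phi|=\frac1{50}\max_I|\phi| .
\]
Every point of $I$ is within $h$ of an interior grid point. So $\max_I|\phi|$ is at most $\frac{50}{49}$ times the maximum over those points. Iterating Markov's inequality gives $|z\cdot c_t|\le50^{-2}h^2\max_I|\phi|$. Now use \eqref{eq:taylor} with $j=0$.

(iii) Since $|\dot F|\le S$, part (ii) gives $|c_t|\le h^2(wS+\tau)$ at all grid points of $[-h,T]$. Also $|\dot Y_0-(Y_h-Y_{-h})/2h|\le h^2S$ and $|F_h-F_{-h}|\le2hS$. Each of the three quantities is thus at most $4hwS\le r$.
\end{proof}

\section{Analysis of the coupled chains}\label{sec:coupled}

We couple the smoothed chain with stationary idealized HMC for $V$, giving both the same fresh momentum in each iteration. For positions $y$ and $Y$ of the two chains, we track
\[
Z=y-Y-\tfrac{h^2}{12}F(Y).
\]
This vector is unchanged when the momentum is refreshed.

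\begin{lemma}\label{lem:one}
Consider an iteration in which $\mathsf G$ holds and all $\bar\rho_l\le r$. The values of $Z$ at its start and end satisfy
\[
|Z_n|^2\le|Z_0|^2+2T\,v\cdot Z_0+Cr^2+C\tau|Z_0| .
\]
\end{lemma}

\begin{proof}
Put $\Delta_l=y_l-\tilde Y_{lh}=Z_l-c_{lh}$, $D_l=D_V(y_l,Y_{lh})$ and $\mathcal D=\sum\alpha_lD_l$. By Lemma~\ref{lem:corr}(i), $(\Delta_l)$ has initial velocity $v$ and forces $g_l=\bar B_l-F_{lh}-e_l$. Use \eqref{eq:oracle} with $z=\tilde Y_{lh}$, together with \eqref{eq:breg} and $\tau\le r$. This gives
\begin{align*}
g_l\cdot\Delta_l&\ge D_l-D_V(\tilde Y_{lh},Y_{lh})-\tfrac12r^2-5\tau|\Delta_l|\ge D_l-r^2-5\tau|\Delta_l|,\\
|g_l|^2&\le2|F(y_l)-F_{lh}|^2+Cr^2\le4D_l+Cr^2 .
\end{align*}
By \eqref{eq:en2} and Lemma~\ref{lem:corr}(iii),
\begin{equation}\label{eq:near}
\Delta_l,\ Z_l\text{ and }y_l-Y_{lh}\text{ all lie within }C\sqrt{\mathcal D+r^2}\text{ of }Z_0 .
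\end{equation}
Since $4T^2=\frac14$, inequality \eqref{eq:en1} becomes
\begin{equation}\label{eq:bulk}
\tfrac12|\Delta_n|^2\le\tfrac12|\Delta_0|^2+Tv\cdot Z_0-\tfrac34\mathcal D+Cr^2+C\tau\bigl(|Z_0|+\sqrt{\mathcal D}\bigr).
\end{equation}

Replacing $\Delta_0,\Delta_n$ by $Z_0,Z_n$ adds at most $|Z_0\cdot c_0|+|Z_n\cdot c_T|+r^2$ to the right-hand side. We absorb these terms into $\mathcal D$. Let $z\in\{Z_0,Z_n\}$, and let $1\le i,j\le n-1$ with $|i-j|h\le w$. Expanding $D_V(y_i,Y_{jh})\ge0$ gives
\[
(F_{jh}-F_{ih})\cdot(y_i-Y_{ih})\le D_i+D_V(Y_{ih},Y_{jh})\le D_i+\tfrac12w^2S^2 .
\]
Using \eqref{eq:near} and $|F_{jh}-F_{ih}|\le wS$, we obtain
\[
z\cdot(F_{jh}-F_{ih})\le D_i+\mathcal D+r^2+Cw^2S^2 .
\]
Apply Lemma~\ref{lem:corr}(ii) on $[0,w]$ and on $[T-w,T]$. Since $h^2D_i\le\alpha_iD_i\le\mathcal D$ and $hwS\le r$,
\[
|Z_0\cdot c_0|+|Z_n\cdot c_T|\le\tfrac14\mathcal D+Cr^2+C\tau\bigl(|Z_0|+\sqrt{\mathcal D}\bigr).
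\]
Add this to \eqref{eq:bulk} and use $C\tau\sqrt{\mathcal D}\le\frac12\mathcal D+C'r^2$.
\end{proof}

\begin{lemma}\label{lem:track}
For $1\le K\le e^\ell$, the laws $\bar\pi P^K$ and $\bar\pi$ are $\bigl(C\ell\sigma^2(\sqrt{K\de}+\sqrt d),\ e^{-\ell}\bigr)$-close.
\end{lemma}

\begin{proof}
Let $Z^k$, $v^k$ and $\mathsf G^k$ refer to iteration $k$, with $Z^k$ taken at its start. By Lemma~\ref{lem:gauss}(i) and \eqref{eq:mom}, the starting points can be coupled so that $|Z^0|\le r$ except with probability $e^{-10\ell}$. Put $r_K=C_2r\sqrt{K\ell}$, with $C_2$ to be chosen, and define
\[
M_k=\sum_{j<k}v^j\cdot Z^j\,\mathbf 1_{\mathsf G^j}\,\mathbf 1_{\{|Z^j|\le r_K\}} .
\]
The vector $v^j\mathbf 1_{\mathsf G^j}$ is odd in the fresh momentum and has length at most $r$. So $M_k$ is a martingale with increments at most $rr_K$. By Azuma's maximal inequality, $\max_{k\le K}M_k\le rr_K\sqrt{20K\ell}$ except with probability $e^{-10\ell}$.

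Assume these two events, and assume that the hypotheses of Lemma~\ref{lem:one} hold in all $K$ iterations. If $|Z^j|\le r_K$ for all $j<k$, then
\[
|Z^k|^2\le CKr^2+CK\tau r_K+Crr_K\sqrt{K\ell}.
\]
Since $K\tau\le r$, this is at most $r_K^2$ when $C_2$ is large. By induction $|Z^K|\le r_K$. The two chains therefore end at distance at most $r_K+r$.

Their final laws are $(\bar\pi P^K)^\sigma$ and $\bar\pi$. By Lemmas~\ref{lem:gauss}(i) and~\ref{lem:score}, the first is $(C\sigma^2\sqrt{d+\ell},e^{-10\ell})$-close to $\bar\pi P^K$. By \eqref{eq:r} and \eqref{eq:good}, the exceptional events have total probability at most $CKn\,e^{-10\ell}\le e^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
We compare $\pi P^K$, $\bar\pi P^K$, $\bar\pi$ and $\pi$, in this order. The first and last comparisons are given by Lemmas~\ref{lem:target} and~\ref{lem:contract}(i). The second claim now follows from Lemma~\ref{lem:track} and $d\le\kappa\de$.

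For the first claim, let $4\ell\le k\le e^\ell$ and $1\le j\le k$. Take the coupling of $\bar\pi P^j$ and $\bar\pi$ from Lemma~\ref{lem:track}, and apply Lemma~\ref{lem:contract}(ii) for $k$ further iterations. This gives
\[
\Prok(\bar\pi P^{k+j},\bar\pi P^k)\le C\ell^{3/2}\sigma^2\sqrt d .
\]
For $k\le4\ell$, Lemma~\ref{lem:track} gives the same bound for $\Prok(\bar\pi P^k,\bar\pi)$. At most $C\ell$ doublings reach $K$. Hence $\Prok(\bar\pi P^K,\bar\pi)\le C\ell^{5/2}\sigma^2\sqrt d$, and $\sigma^2=C\ell^7h^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell=\lceil C_0\log(2\kappa Rd/(\eps\delta))\rceil$ with $C_0$ large, omitting $\kappa$ in (c). Choose the largest $h$ with $T/h\in\mathbb N$ such that
\[
h\le\ell^{-6}\eps^{1/2}d^{-1/4}\ \text{ in (a) and (c)},\qquad
h\le\ell^{-6}\eps^{1/2}(\kappa\de)^{-1/4}\ \text{ in (b)} .
\]
Take $i_{\max}=K=\lceil400\kappa\ell\rceil$ in (a) and (b), and $i_{\max}=K=\lceil200\ell R^2/\eps^2\rceil$ in (c). The costs $KT/h$ are as claimed, and the hypotheses of Theorem~\ref{thm:bias} hold. So $\Prok(\pi P^K,\pi)\le\eps/4$ in (a) and (c). In (b) these laws are $(\eps/4,3e^{-\ell})$-close.

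For (c), apply Lemma~\ref{lem:contract}(ii) with $x=X_0$ and $x'\sim\pi$. The failure probability is at most $3R\sqrt{\ell/K}\le\eps/4$. The distance $e^{-\ell}|x'-X_0|$ exceeds $\eps/4$ with probability at most $\eps/4$.

For (a) and (b), note that $\E_\pi\nabla U=0$ implies $|\nabla U(X_0)|\le R$. Thus $\|X_1-X_0\|_4\le C(R+\sqrt d)$. Summing the contraction in Lemma~\ref{lem:contract}(i) gives $\sup_j\|X_j-X_0\|_4\le C\kappa(R+\sqrt d)$. For $i\ge K$, the same lemma gives
\[
W_2(\mathcal L(X_i),\pi P^K)\le e^{-2\ell}\,W_2(\mathcal L(X_{i-K}),\pi)\le e^{-\ell}.
\]
These laws are therefore $(e^{-\ell/2},e^{-\ell})$-close. This proves (a). In (b) it shows that $\mathcal L(X_i)$ and $\pi$ are $(\eps/2,4e^{-\ell})$-close, which gives the first claim. By H\"older's inequality and Borell's inequality, the exceptional event contributes at most $Ce^{-\ell/4}\kappa(R+\sqrt d)\le\eps/2$ to $W_2$.
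\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tv}]
Let $j_*=\lceil\log_2(2\sqrt d/\eps)\rceil$ and $\beta=\eps/(Cj_*)$. Apply Theorem~\ref{thm:main} with accuracy $\beta$. In round $j=1,\dots,j_*$, run $4\ell$ iterations with parameters $(2^{-j}T,2^{-j}h)$.

We claim that after round $j$ the law is $(2^{1-j}\beta,\,C(j+1)\beta)$-close to $\pi$. Dilating space by $2^j$ turns round $j$ into Algorithm 1 with parameters $(T,h)$. The dilated potential satisfies Assumption~\ref{ass} with $A=I$, and $R$ grows by a factor of at most $2^{j_*}$, which our choice of $\ell$ allows. The incoming distance is now $4\beta$. Lemma~\ref{lem:contract}(ii) reduces it below $\beta$ at the price of probability $6\beta$. Theorem~\ref{thm:bias} adds at most $\beta$ to each parameter. This proves the claim.

Finally, add an independent $N(0,4^{-j_*}I)$ vector. The result is within $Cj_*\beta$ of $\pi*N(0,4^{-j_*}I)$ in total variation. That law is within $2^{-j_*}\E_\pi|\nabla U|\le\eps/2$ of $\pi$.
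\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Take $U=\lambda|x|^2/2$ with $\lambda\in[m,1]$. Then $X_i\sim N(0,s_i^2I)$ for some $s_i\ge0$. The $\chi_d$ law has median of order $\sqrt d$, and its density is bounded below near the median, uniformly in $d$. Comparing medians of $\sqrt\lambda|x|$ shows that the hypothesis implies
\begin{equation}\label{eq:var}
|s_i\sqrt\lambda-1|\le C\eps/\sqrt d\qquad(i\ge i_{\max}).
\end{equation}
The hypothesis of (b) also implies \eqref{eq:var}.

If $h\ge2$, then $s_i\to\infty$ for $\lambda=1$. So $h<2$. With $\theta(\lambda)=2\arcsin(h\sqrt\lambda/2)$, one iteration is
\[
X_{i+1}=\cos(n\theta)\,X_i+\frac{h\sin(n\theta)}{\sin\theta}\,p_0 .
\]
If $n\theta(\lambda)\in\pi\mathbb Z$ for some $\lambda\in[m,1]$, the chain stays at $0$, contradicting \eqref{eq:var}. Since $\theta(1)-\theta(m)\ge h(1-\sqrt m)\ge h/2$, it follows that $T=nh<7$.

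Next, $s_i^2\le iT^2$, so the case $\lambda=m$ forces $i_{\max}\ge\kappa/(4T^2)$. For $\lambda=1$ we have $s_i^2\to(1-h^2/4)^{-1}$. Altogether,
\begin{equation}\label{eq:three}
T<7,\qquad n\,i_{\max}\ge\frac\kappa{4Th},\qquad h^2\le\frac{C\eps}{\sqrt d}.
\end{equation}
This proves (a).
\end{proof}

For (b), we use a target in which the Gaussian bias of the stiff coordinates shifts the mean of one slow coordinate.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
If $T\le\kappa^{-1/4}$, the claim follows from \eqref{eq:three}. Otherwise it suffices to prove $h^2\le C\eps/\sqrt{\kappa d}$.

Dilating the target by $100$ is equivalent to dividing $T$, $h$ and $\eps$ by $100$. We may therefore assume $c\kappa^{-1/4}\le T\le0.07$, and use any potential with $\frac\mu2I\preceq\nabla^2U\preceq2I$, where $\mu=2\cdot10^4/\kappa\le1$. For $(x,y)\in\R^{d-1}\times\R$, put $u=\sqrt\mu\,y$, $\varrho=\sqrt{d+|x|^2}$ and
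\[
W=\tfrac12u^2-\tfrac1{10}\tanh(u)\tanh(\varrho-\sqrt{2d}),\qquad\pi_\lambda\propto e^{-\lambda|x|^2/2-W}.
\]
In the variables $(x,u)$, the product of the two hyperbolic tangents has Hessian of norm at most $4$. So $U=|x|^2/2+W$ is admissible, and its target is $\pi_1$. Let $\pi^h$ be the invariant law of the algorithm, which exists by Lemma~\ref{lem:contract}(i) after rescaling. The hypothesis gives $W_2(\pi^h,\pi_1)\le\eps$. Set $\lambda_h=1-h^2/4$.

\emph{The chain is close to $\pi_{\lambda_h}$.}
Let $\theta=2\arcsin(h/2)$, $\Omega=\theta/h$ and $\mathsf m=\sin^2\theta/\theta^2$. Then $\mathsf m\Omega^2=\lambda_h$, and $\mathsf m$ and $\Omega$ are $1+O(h^2)$. Consider
\[
\mathsf m\ddot x=-\lambda_hx-\nabla_xW,\qquad\ddot y=-\partial_yW,
\]
started from $\pi_{\lambda_h}$ with $(\sqrt{\mathsf m}\,\dot x,\dot y)=p_0\sim N(0,I)$. This Hamiltonian flow is stationary.

Its law has density within a constant factor of the Gaussian obtained by deleting the $\tanh$ term. Hence $x\cdot\dot x$ and $|\dot x|^2-\Omega^2|x|^2$ are $O(\sqrt d)$ in $L^4$. It follows that $u$, $\dot u$, $\ddot u$, $\dot\varrho$, $\ddot\varrho$, $\dot x/\sqrt d$ and $\ddot x/\sqrt d$ are $O(1)$ in $L^4$. So $f(t)=\nabla W(x_t,y_t)$ and its first two derivatives are $O(1)$ in $L^2$.

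By variation of constants, with all errors in $L^2$,
\begin{align*}
x_{t+h}-2x_t\cos\theta+x_{t-h}&=-\int_{-h}^h\frac{\sin(\Omega(h-|s|))}{\mathsf m\Omega}f_x(t+s)\,ds=-h^2f_x(t)+O(h^4),\\
x_h&=x_0\cos\theta+h(p_0)_x-\tfrac{h^2}2f_x(0)+O(h^3).
\end{align*}
Taylor's formula gives the same relations for $y$, with $\cos\theta$ replaced by $1$. Since $\cos\theta=1-h^2/2$, these are the leapfrog recurrences for $U$ up to the stated errors. Summing twice and using $T\le0.07$, the error after $n$ steps is $O(nh^3+n^2h^4)=O(Th^2)$. Thus $W_2(\pi_{\lambda_h}P,\pi_{\lambda_h})\le CTh^2$, and contraction gives
\[
W_2(\pi^h,\pi_{\lambda_h})\le\frac{Ch^2}{\mu T}\le C\kappa^{5/4}h^2 .
\]

\emph{The law $\pi_{\lambda_h}$ is far from $\pi_1$.}
The conditional mean $\E[u\mid x]$ equals $g(\varrho-\sqrt{2d})$ for a fixed strictly increasing function $g$. By \eqref{eq:three}, $1-\lambda_h\le C/\sqrt d$. So for $\lambda\in[\lambda_h,1]$, each of the events $\varrho\ge\sqrt{2d}+1$ and $\varrho\le\sqrt{2d}-1$ has $\pi_\lambda$-probability at least $c$. Between these events, $g$ differs by at least $c$ and $|x|^2$ by at least $c\sqrt d$. Both are increasing in $\varrho$, so
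\[
-\frac d{d\lambda}\E_{\pi_\lambda}u=\tfrac12\operatorname{Cov}_{\pi_\lambda}(g,|x|^2)\ge c\sqrt d .
\]
The means of $y$ under $\pi_{\lambda_h}$ and $\pi_1$ therefore differ by at least $ch^2\sqrt{\kappa d}$.

Combining the two estimates gives $\eps\ge h^2(c\sqrt{\kappa d}-C\kappa^{5/4})$. For $d\ge C'\kappa^{3/2}$ this is the required bound on $h$.
\end{proof}

\section{Conclusions and future directions}

Unadjusted leapfrog HMC attains the $d^{1/4}$ scaling under Hessian bounds alone. With fixed parameters, its complexity is $\tilde\Theta(\kappa d^{1/4}\eps^{-1/2})$ in the Prokhorov metric. In Wasserstein distance it is $\tilde\Theta(\kappa^{5/4}d^{1/4}\eps^{-1/2})$ once $d\ge C\kappa^{3/2}$.

Our logarithmic factors are large, and we have not tried to reduce them. Our total variation bound needs the final phase of Corollary~\ref{cor:tv}. The lower bounds do not cover random integration times. It would be interesting to extend the upper bounds to trajectories of length $\sqrt\kappa$; the proofs of Lemmas~\ref{lem:contract} and~\ref{lem:score} both require short trajectories.

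\end{document}
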